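\documentclass[a4paper,reqno,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,esint,geometry}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\ee}{\mathbf e}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Sharp Harnack inequalities for the $n$-Liouville equation]{Sharp Harnack inequalities and multi-bubble profiles for the $n$-Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the equation $-\Delta_n u=h(x)e^u$ in $\Omega\subset\mathbb R^n$, with $0<a\le h\le b$ and $h$ logarithmically continuous, we prove that $\sup_K u+(n-1)\inf_\Omega u\le C$ with no assumption on the mass or on the boundary values. This solves a problem of Esposito and Lucia. For merely measurable $h$ we find the best coefficient of the infimum. Under bounds on the mass and on the boundary oscillation, we also obtain an explicit $L^\infty$-profile for any cluster of bubbles. The logarithmic modulus is optimal for both results. The main tool is a pointwise estimate by the Wolff potential with sharp constant.
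\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq}
-\Delta_n u=h(x)e^u\quad\hbox{in }\Omega,
\end{equation}
where $\Delta_nu={\rm div}(|\nabla u|^{n-2}\nabla u)$, the set $\Omega\subset\mathbb R^n$ is open and bounded, $n\ge2$, and $h$ is measurable with $0<a\le h\le b$. By a solution we mean a weak solution in $W^{1,n}_{loc}(\Omega)$; it then belongs to $C^{1,\alpha}_{loc}(\Omega)$ \cite{Dib,Ser,Tol}. We write $\omega_n$ for the volume of the unit ball and set
$$\beta:=\frac n{n-1},\qquad \gamma_1:=\frac{n^2}{n-1}=n+\beta,\qquad c_n:=n\gamma_1^{n-1}.$$
For constant $h$, the entire solutions of finite mass are the ``bubbles'' classified in \cite{Esp}, and they all satisfy $\int he^u=c_n\omega_n$. By the concentration-compactness principle \cite{BM,AP}, a sequence of solutions with bounded mass is, along a subsequence, locally bounded from above outside a finite set. We study the shape of the solutions near that set, and the relation between their height and their infimum.

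The weights will be taken in the classes introduced by Chen and Lin \cite{CL}. For $1\le\sigma\le b/a$ and $L\ge0$, we write $h\in\Lambda_{a,b}^{\sigma,L}$ if $a\le h\le b$ and
$$\frac{h(x)}{h(y)}\le\sigma+\frac{L}{|\log|x-y||}\qquad\hbox{whenever }0<|x-y|\le\tfrac12 .$$
For $\sigma=b/a$ this imposes nothing beyond $a\le h\le b$. For $\sigma=1$ it says that $h$ has a logarithmic modulus of continuity.

\subsection{The planar case}
When $n=2$, Shafrir \cite{Sh} proved that on each compact set $K\subset\Omega$
\begin{equation}\label{si}
\sup_Ku+C_1\inf_\Omega u\le C_2,
\end{equation}
as conjectured in \cite{BM}. The value $C_1=1$ was reached by Brezis, Li and Shafrir \cite{BLS} for Lipschitz weights. Chen and Lin \cite{CL} then obtained $C_1=\sqrt\sigma$ on $\Lambda^{\sigma,L}_{a,b}$; see \cite{Cos,BC} for singular weights. The blow-up masses are multiples of $8\pi$ for uniformly convergent continuous weights \cite{LS}. For Lipschitz weights and bounded boundary oscillation, Y.Y.~Li \cite{Li} showed that a blowing-up sequence stays at bounded distance from a single bubble.

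\subsection{Blow-up profiles in the quasilinear case}
For $n\ge3$, Esposito and Lucia \cite{EL1} proved the mass quantization, together with \eqref{si} for every $C_1>n-1$ and equicontinuous families of weights; see \cite{HLYZ} for a Finsler version. In \cite{EL2} they extended Li's profile to Lipschitz weights, under the conditions
\begin{equation}\label{bd}
u\in C(\overline\Omega),\qquad\osc_{\partial\Omega}u\le M,\qquad\int_\Omega e^u\le M .
\end{equation}

Both papers identify the lack of a Green representation formula as the main obstacle. If $-\Delta_nu=f\ge0$, set
$$\gamma(x,r):=\Big(\frac1{n\omega_n}\int_{B_r(x)}f\Big)^{\frac1{n-1}},\qquad \W(x,R):=\int_0^R\gamma(x,r)\,\frac{dr}r .$$
Thus $\W$ is a normalized Wolff potential. The estimates of Kilpel\"ainen and Mal\'y \cite{KM} compare $u$ with $\W$ only up to multiplicative constants; leading order asymptotics at a fixed singularity are found in \cite{MQ}. To get around this, \cite{EL2} introduces the \emph{nonlinear spherical average}
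$$\tilde u(r):=\bar u(R)+\int_r^R\gamma(x,s)\,\frac{ds}s,\qquad\hbox{where }\ \bar u(r):=\fint_{\partial B_r(x)}u .$$
It is compared there with $u$ in a blow-up regime, and a general theory is left open. We show that $\bar u-\tilde u$ is always controlled, and that the multiplicative constants can be taken equal to one.

\begin{thm}\label{thmW}
Let $u\ge0$ solve $-\Delta_nu=f$ in $B_{3R}(x)$, with $0\le f\in L^\infty_{loc}$. Then, with $C=C(n)$,
$$\int_0^R|(\bar u-\tilde u)'|\,dr\le C\inf_{B_R(x)}u\qquad\hbox{and}\qquad|u(x)-\W(x,R)|\le C\inf_{B_R(x)}u .$$
\end{thm}

This leads to a profile decomposition which needs no derivative of the weight and allows several bubbles to collapse at the same point.

\begin{thm}\label{thmP}
Let $u_k$ solve \eqref{eq} with weights $h_k\in\Lambda^{1,L}_{a,b}$ and satisfy \eqref{bd}. Assume that $\overline{B_2(0)}\subset\Omega$, that $\max_{\overline{B_2(0)}}u_k\to\infty$, and that $u_k$ is uniformly bounded from above on compact subsets of $\overline{B_2(0)}\setminus\{0\}$. Along a subsequence there are points $x_k^1,\dots,x_k^N\to0$, the first being a maximum point of $u_k$ in $\overline{B_2(0)}$, such that $\mu_k^i:=e^{-u_k(x_k^i)/n}\to0$ and
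\begin{equation}\label{prof}
u_k(x)=\inf_\Omega u_k+\frac{n^2}{n-1}\sum_{j=1}^N\Big(j^{\frac1{n-1}}-(j-1)^{\frac1{n-1}}\Big)\log\frac1{d_k^{(j)}(x)}+O(1)
\end{equation}
uniformly in $B_1(0)$. Here $d_k^{(1)}(x)\le\dots\le d_k^{(N)}(x)$ are the numbers $\mu_k^i+|x-x_k^i|$ arranged in increasing order. Moreover, for some $c>0$ and all $i\ne j$,
\begin{equation}\label{prof2}
\int_{B_1(0)}h_ke^{u_k}=Nc_n\omega_n+O\Big(\frac1{|\log\mu_k^1|}\Big),\qquad|x_k^i-x_k^j|\ge c\,\mu_k^i|\log\mu_k^i| .
\end{equation}
\end{thm}

If $N=1$, evaluating \eqref{prof} at $x_k^1$ gives $\inf_\Omega u_k=\beta\log\mu_k^1+O(1)$, so that
$$u_k=\log\frac{(\mu_k^1)^\beta}{(\mu_k^1+|x-x_k^1|)^{n+\beta}}+O(1).$$
This is the profile of \cite[Theorem 1.2]{EL2}. For uniformly Lipschitz weights one has $N=1$ by \cite{EM} and \eqref{prof2}, so that theorem is contained in Theorem \ref{thmP}.

\subsection{The sharp $\sup+\inf$ inequality}
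In \cite[Theorem 1.3]{EL2}, inequality \eqref{si} is proved with $C_1=n-1$ for logarithmically continuous weights, but only for solutions satisfying \eqref{bd}. The removal of \eqref{bd} is posed there as an open problem. We solve it, and cover the whole range of $\sigma$. Let $\Gamma_\sigma$ be the unique root in $[n-1,\infty)$ of
$$\Big(1+\frac1\Gamma\Big)^{n-1}\Big(1-\frac{n-1}\Gamma\Big)=1-\frac1\sigma .$$
Thus $\Gamma_1=n-1$ in every dimension, and $\Gamma_\sigma=\sqrt\sigma$ when $n=2$.

\begin{thm}\label{thmS}
There is $C=C(n,a,b,\sigma,L)$ such that every solution of \eqref{eq} with $h\in\Lambda_{a,b}^{\sigma,L}$ satisfies
\begin{equation}\label{siloc}
u(x)+\Gamma_\sigma\inf_{B_{3R}(x)}u+n(1+\Gamma_\sigma)\log R\le C
\end{equation}
whenever $R\le1$ and $\overline{B_{3R}(x)}\subset\Omega$. In particular \eqref{si} holds with $C_1=\Gamma_\sigma$, and with $C_2$ depending only on $n,a,b,\sigma,L$ and ${\rm dist}(K,\partial\Omega)$.
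\end{thm}

So one can take $C_1=n-1$ for logarithmically continuous weights, and $C_1=\Gamma_{b/a}$ for all measurable weights. Neither the coefficient nor the modulus of continuity can be improved.

\begin{thm}\label{thmO}
Let $\Omega=B_3(0)$. In each of the following cases there are radial solutions $u_k$ of \eqref{eq}, with continuous weights $a\le h_k\le b$, which satisfy \eqref{bd} for a fixed $M$ and $u_k(0)+C_1\inf_\Omega u_k\to+\infty$.
\begin{enumerate}
\item[\bf(a)] $0\le C_1<\Gamma_\sigma$, and the weights are required to lie in $\Lambda^{\sigma,0}_{a,b}$.
\item[\bf(b)] $C_1=n-1$, $a<b$, and the weights are required to satisfy $|h_k(x)-h_k(y)|\le\vartheta(|x-y|)$, where $\vartheta$ is any given concave modulus of continuity with $\limsup_{r\to0}\vartheta(r)|\log r|=\infty$.
\end{enumerate}
In case {\bf(b)} the expansion \eqref{prof} fails as well.
\end{thm}

We do not determine the best constant $C_2$, nor do we construct sequences with $N\ge2$.

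Theorem \ref{thmW} is proved in Sections \ref{s2} and \ref{s3}. As in \cite{EL2}, we estimate the energy of the difference between $u$ and a radial function. The new point is to use the spherical \emph{minimum} of $u$, which is itself a supersolution. Section \ref{s4} gives a lower bound for the mass around an arbitrary point. It combines the isoperimetric argument of \cite{CL}, adapted to $\Delta_n$ in \cite{EL2}, with a hole-filling iteration that replaces all blow-up analysis. Sections \ref{s5} and \ref{s6} prove Theorem \ref{thmP}. Section \ref{s7}, which does not depend on them, proves Theorems \ref{thmS} and \ref{thmO}.

\section{Preliminary estimates for the $n$-Poisson equation}\label{s2}

In this section and the next, $u$ solves $-\Delta_nu=f$ with $0\le f\in L^\infty_{loc}$, and constants depend only on $n$ unless otherwise indicated.

\subsection{Classical tools}
The field $\A(\xi):=|\xi|^{n-2}\xi$ satisfies
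\begin{equation}\label{mon}
\langle\A(\xi+Y)-\A(\xi),Y\rangle\ge c\big(|\xi|^{n-2}|Y|^2+|Y|^n\big).
\end{equation}
Besides the comparison principle, we use the following facts.
\begin{itemize}
\item[(H1)] \cite{Tru,HKM} If $z\ge0$ and $-\Delta_nz\ge0$ in $B_r$, then $(\fint_{B_{\theta r}}z^q)^{1/q}\le C\inf_{B_{\theta'r}}z$ for all $q\in[1,\infty)$ and $\theta,\theta'\in(0,1)$, with $C=C(n,q,\theta,\theta')$.
\item[(H2)] \cite{Ser} If $z\ge0$ and $r^n|\Delta_nz|\le A$ in $B_r$, then $\sup_{B_{r/2}}z\le C(\inf_{B_{r/2}}z+A^{\frac1{n-1}})$.
\item[(H3)] \cite{Dib,Tol} If $\osc_{B_1}z+\|\Delta_nz\|_{L^\infty(B_1)}\le A$, then $\|\nabla z\|_{C^{0,\alpha}(B_{1/2})}\le C$, with $\alpha>0$ and $C$ depending on $n$ and $A$.
\end{itemize}

\begin{lm}\label{cap}
If $u\in C(\overline\Omega)$ and $B_R(x)\subset\Omega$, then
$$\inf_{B_R(x)}u-\inf_\Omega u\le\osc_{\partial\Omega}u+\Big(\frac1{n\omega_n}\int_\Omega f\Big)^{\frac1{n-1}}\log\frac{{\rm diam}\,\Omega}R .$$
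\end{lm}
\begin{proof}
We have $\inf_\Omega u=\min_{\partial\Omega}u$. Suppose that $\ell>\max_{\partial\Omega}u$ and $\lambda:=\inf_{B_R(x)}u-\ell>0$. The function $\varphi=\min\{(u-\ell)_+,\lambda\}$ has compact support in $\Omega$ and equals $\lambda$ on $B_R(x)$. Using the $n$-capacity of an annulus, and then $\varphi$ as a test function, we get
$$n\omega_n\lambda^n\Big(\log\frac{{\rm diam}\,\Omega}R\Big)^{1-n}\le\int|\nabla\varphi|^n\le\lambda\int_\Omega f .$$
It remains to let $\ell$ decrease to $\max_{\partial\Omega}u$.
\end{proof}

\subsection{Estimates on the cylinder}\label{cyl}
Let $u\ge0$ be a solution in $B_3(0)$. We write $x=e^{-t}\theta$ and view $u$ as a function on $[-1,\infty)\times S^{n-1}$. The cylinder carries the product metric and the measure $dt\,d\theta$, where $d\theta$ has total mass one. We set $\ee=\partial_t$, abbreviate $\gamma(0,e^{-t})$ to $\gamma(t)$, and denote averages in $\theta$ by a bar. By conformal invariance and the divergence theorem,
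\begin{equation}\label{weak}
\int\langle\A(\nabla u),\nabla\psi\rangle=\int\psi\,|x|^nf,\qquad
\fint\langle\A(\nabla u),\ee\rangle\,d\theta=\gamma(t)^{n-1}=\int_{(t,\infty)\times S^{n-1}}|x|^nf
\end{equation}
for all compactly supported Lipschitz functions $\psi$ and all $t$. In particular $\gamma$ is nonincreasing in $t$. Define
$$m(t):=\min_\theta u(t,\theta)=\min_{|x|\le e^{-t}}u,\qquad v:=u-m\ge0 .$$
Affine functions of $t$ are $n$-harmonic, so $m$ is concave by comparison. It is also nondecreasing and bounded. Hence the numbers $\lambda_j:=m(j)-m(j-1)$, for integers $j\ge0$, decrease to zero. We put $Q_j:=[j,j+1]\times S^{n-1}$.

\begin{lm}\label{crude}
For all $j\ge0$ and $q\in[1,\infty)$,
$$\|v\|_{L^q(Q_j)}\le C_q\lambda_j,\qquad\int_{Q_j}|\nabla u|^{n-1}\le C\lambda_j^{n-1},\qquad\gamma(j)\le C\lambda_j .$$
\end{lm}
\begin{proof}
The supersolution $z=u-m(j-1)$ is nonnegative for $|x|<e^{1-j}$, and its minimum over $|x|\le e^{-j}$ is $\lambda_j$. By (H1), its $L^q$ norm on $[j-\frac12,j+2]\times S^{n-1}$ is at most $C_q\lambda_j$. Since $v\le z$ on $Q_j$, the first bound follows. If $\lambda_j=0$, then $z$ vanishes for $t\ge j-\frac12$ and there is nothing more to prove.

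Otherwise let $Q=[j-\frac14,j+1]\times S^{n-1}$. Test \eqref{weak} with $\zeta^n/(z+\lambda_j)$, where $\zeta(t)$ is a cut-off equal to $1$ on $Q$ and supported in $(j-\frac12,j+2)$. Young's inequality gives
$$\int_Q\frac{|\nabla u|^n}{(z+\lambda_j)^2}\le C\int|\zeta'|^n(z+\lambda_j)^{n-2}\le C\lambda_j^{n-2}.$$
By H\"older's inequality,
$$\int_Q|\nabla u|^{n-1}\le\Big(\int_Q\frac{|\nabla u|^n}{(z+\lambda_j)^2}\Big)^{\frac{n-1}n}\Big(\int_Q(z+\lambda_j)^{2(n-1)}\Big)^{\frac1n}\le C\lambda_j^{n-1}.$$
Finally $\gamma(j)^{n-1}\le4\int_{j-1/4}^j\gamma^{n-1}dt\le4\int_Q|\nabla u|^{n-1}$ by \eqref{weak}.
\end{proof}

\section{Nonlinear spherical average and Wolff potential}\label{s3}

We keep the setting of Subsection \ref{cyl} and put $I_j:=\int_j^{j+1}|\bar u'-\gamma|\,dt$. Lemma \ref{crude} gives
\begin{equation}\label{Ij}
I_j\le C\lambda_j .
\end{equation}
The key fact is that the same bound holds for the sum over any range on which $\lambda_j$ is roughly constant, however long that range is.

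\begin{pro}\label{key}
If $\lambda>0$ and $\lambda/2\le\lambda_j\le\lambda$ for $j_0\le j\le j_1$, then $\sum_{j=j_0}^{j_1}I_j\le C\lambda$.
\end{pro}
\begin{proof}
Dividing $u$ by $\lambda$, we may take $\lambda=1$. By \eqref{Ij} we may assume $j_1\ge j_0+4$, and it suffices to sum over $J:=\{j_0+1,\dots,j_1-3\}$. By concavity, $p:=m'$ satisfies $\frac12\le p\le1$ a.e.\ on $[j_0,j_1-1]$. Note that $\nabla u=p\,\ee+\nabla v$.

\medskip
{\bf Step 1.} We claim that
\begin{equation}\label{Dj}
\sum_{j\in J}D_j\le C,\qquad\hbox{where }\ D_j:=\int_{Q_j}\frac{|\nabla v|^2+|\nabla v|^n}{(1+v)^2}.
\end{equation}
Let $\eta(t)$ vanish outside $[j_0,j_1-1]$, equal $1$ on $[j_0+1,j_1-2]$, and be affine on the two remaining intervals. Let $\psi=\eta v/(1+v)$, so that $0\le\psi\le1$. By \eqref{weak} and Lemma \ref{crude},
$$\int\langle\A(\nabla u),\nabla\psi\rangle\le\gamma(j_0)^{n-1}\le C .$$
On the other hand $\int\langle\A(p\,\ee),\nabla\psi\rangle=\int p^{n-1}\bar\psi'\,dt\ge0$, because $p$ is nonincreasing and $\bar\psi\ge0$ has compact support. Subtracting and using Lemma \ref{crude} again,
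$$\int\frac{\eta}{(1+v)^2}\langle\A(\nabla u)-\A(p\,\ee),\nabla v\rangle\le C+\int_{Q_{j_0}\cup Q_{j_1-2}}\big(|\nabla u|^{n-1}+1\big)\le C .$$
Now \eqref{Dj} follows from \eqref{mon}.

\medskip
{\bf Step 2.} Let $\Phi(Y)=|Y|^2$ for $|Y|\le1$ and $\Phi(Y)=|Y|^{n-1}$ for $|Y|\ge1$. We claim that
\begin{equation}\label{Phi}
\int_{Q_j}\Phi(\nabla v)\le CD_j\qquad\hbox{for }j\in J .
\end{equation}
By Lemma \ref{crude} there is $K=K(n)$ such that $v\le K$ on at least half of $Q_j$. The function $Z=\min\{(v-K)_+,1\}$ vanishes there, and $\int_{Q_j}|\nabla Z|^n\le CD_j$. The Sobolev--Poincar\'e inequality on the $n$-dimensional manifold $Q_j$ shows that $S:=Q_j\cap\{v>K+1\}$ satisfies
$$|S|\le\int_{Q_j}Z^{2n}\le CD_j^2 .$$
The integral of $\Phi(\nabla v)$ over $Q_j\setminus S$ is clearly at most $CD_j$. Distinguishing whether or not $|\nabla v|\ge(1+v)^2$, we also have
$$\Phi(\nabla v)\le\frac{|\nabla v|^n}{(1+v)^2}+(1+v)^{2(n-1)} .$$
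By the Cauchy--Schwarz inequality and Lemma \ref{crude}, $\int_S(1+v)^{2(n-1)}\le C|S|^{1/2}\le CD_j$. This proves \eqref{Phi}.

\medskip
{\bf Step 3.} Let $E(t)=\fint\Phi(\nabla v)\,d\theta$, and note that $|\bar v'|\le E^{1/2}+E$. For $\frac12\le p\le1$ and every vector $Y$,
$$\langle\A(p\,\ee+Y),\ee\rangle=p^{n-1}+(n-1)p^{n-2}\langle Y,\ee\rangle+O(\Phi(Y)).$$
Indeed, this is Taylor's formula for $|Y|\le\frac14$, while for $|Y|\ge\frac14$ each term is $O(\Phi(Y))$. Averaging and using \eqref{weak}, we get for a.e.\ $t\in[j_0,j_1-1]$
$$\gamma^{n-1}=p^{n-1}+(n-1)p^{n-2}\bar v'+O(E).$$
If $E$ is below a small dimensional constant, taking the $(n-1)$-th root gives $\gamma=p+\bar v'+O(E)$. Otherwise the same relation is trivial, since $\gamma$, $p$ and $|\bar v'|$ are all at most $CE$. As $\bar u'=p+\bar v'$, we conclude that $|\bar u'-\gamma|\le CE$. Hence $I_j\le CD_j$ for $j\in J$ by \eqref{Phi}, and \eqref{Dj} ends the proof.
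\end{proof}

\begin{proof}[Proof of Theorem \ref{thmW}]
By translation and scaling, take $x=0$ and $R=1$. For each $l\ge0$, the indices $j$ with $2^{-l-1}\lambda_0<\lambda_j\le2^{-l}\lambda_0$ form a finite, possibly empty, interval. If $\lambda_j=0$, then $I_j=0$. Summing Proposition \ref{key} over $l$ gives
$$\int_0^\infty|\bar u'-\gamma|\,dt\le C\lambda_0\le Cm(0)=C\inf_{B_1}u .$$
This is the first estimate, written in the variable $t$. Next,
$$u(0)-\W(0,1)=\fint_{\partial B_1}u+\int_0^\infty(\bar u'-\gamma)\,dt .$$
By Lemma \ref{crude}, $0\le\fint_{\partial B_1}u\le\int_{Q_0}(u+|\nabla u|)\le m(0)+C\lambda_0$. The second estimate follows.
\end{proof}

Applying Theorem \ref{thmW} to $u-\inf_\Omega u$ and using Lemma \ref{cap}, we obtain a substitute for Green's formula.

\begin{cor}\label{rep}
If $u\in C(\overline\Omega)$ and $B_{3R}(x)\subset\Omega$, then
$$\Big|u(x)-\inf_\Omega u-\W(x,R)\Big|\le C\Big(\osc_{\partial\Omega}u+\|f\|_{L^1(\Omega)}^{\frac1{n-1}}\log\frac{{\rm diam}\,\Omega}R\Big).$$
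\end{cor}

\section{Lower bounds for the local mass}\label{s4}

From now on $u$ solves \eqref{eq}, $f=he^u$, and $\mu(x):=e^{-u(x)/n}$. In this section constants depend only on $n,a,b$, and in Corollary \ref{masscor} also on $\sigma,L$. We begin with a form of the usual small mass estimate.

\begin{lm}\label{eps}
If $\overline{B_r(x)}\subset\Omega$, then $\int_{B_r(x)}f\ge c\min\{1,r^ne^{u(x)}\}$.
\end{lm}
\begin{proof}
Let $y_0$ maximize $(r-|y-x|)^ne^{u(y)}$ over $\overline{B_r(x)}$. Set $\rho_0=\frac12(r-|y_0-x|)$ and $\rho=\min\{\rho_0,\mu(y_0)\}$. In $B_\rho(y_0)$ the function $z=u(y_0)+n\log2-u$ is nonnegative, and $\rho^n|\Delta_nz|\le2^nb$. By (H2), $z\le C$ in $B_{\rho/2}(y_0)$. Therefore
$$\int_{B_r(x)}f\ge c\rho^ne^{u(y_0)}\ge c\min\{1,2^{-n}r^ne^{u(x)}\}.\qedhere$$
\end{proof}

\subsection{An isoperimetric inequality}
Let
$$G(s):=ns^{n-1}-\frac{n-1}ns^n,\qquad\hbox{so that }\ G'(s)=(n-1)s^{n-2}(n-s).$$
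Then $G(n)=n^{n-1}$ and $G(\gamma_1)=0$. For $1\le\kappa\le b/a$, define $\gamma_\kappa\in(n,\gamma_1]$ by
$$G(\gamma_\kappa)=\Big(1-\frac1\kappa\Big)n^{n-1}.$$
The map $\kappa\mapsto\gamma_\kappa$ is decreasing and Lipschitz, and substitution shows that $\Gamma_\kappa=n/(\gamma_\kappa-n)$. Set $F_\kappa:=\gamma_\kappa^{n-1}$ and
$$\phi_\kappa(y):=\begin{cases}(n-y^{\frac1{n-1}})/\kappa&\hbox{if }0\le y\le n^{n-1},\\ n-y^{\frac1{n-1}}&\hbox{if }y\ge n^{n-1},\end{cases}\qquad\Psi_\kappa(y):=\int_0^y\phi_\kappa .$$
The function $\Psi_\kappa$ is concave, vanishes at $0$ and at $F_\kappa$, and equals $n^{n-1}/\kappa$ at $n^{n-1}$. Hence
\begin{equation}\label{conc}
\Psi_\kappa(y)\ge c\min\{y,F_\kappa-y\}\qquad\hbox{for }0\le y\le F_\kappa .
\end{equation}
The next lemma is an integrated form of the differential inequality in \cite{CL,EL2}. We prove it by Talenti's method \cite{Tal}.

\begin{lm}\label{iso}
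Let $B=B_\rho(x)$ with $\overline B\subset\Omega$, and assume $\sup_Bh\le\kappa\inf_Bh$. Set
$$t_0=\max_{\partial B}u,\qquad\Omega_t=B\cap\{u>t\},\qquad M(t)=\frac1{n\omega_n}\int_{\Omega_t}f .$$
Then $\Psi_\kappa(M(t_0))\le b\rho^ne^{t_0}$.
\end{lm}
\begin{proof}
Let $V(t)=|\Omega_t|$. For $t>t_0$ and $s>0$, the test function $\min\{(u-t)_+,s\}$ gives $\int_{\Omega_t\setminus\Omega_{t+s}}|\nabla u|^n\le s\,n\omega_nM(t)$. By the isoperimetric inequality, the coarea formula and H\"older's inequality,
$$n\omega_n^{\frac1n}V(t+s)^{\frac{n-1}n}\le\frac1s\int_{\Omega_t\setminus\Omega_{t+s}}|\nabla u|\le\big(n\omega_nM(t)\big)^{\frac1n}\Big(\frac{V(t)-V(t+s)}s\Big)^{\frac{n-1}n}.$$
Thus $nV\le M^{\frac1{n-1}}(-V')$ for a.e.\ $t>t_0$. Since $-V'dt\le-dV$ as measures,
$$n\int_{\Omega_{t_0}}e^u-ne^{t_0}V(t_0)=n\int_{t_0}^\infty e^tV\,dt\le\int_{\Omega_{t_0}}M(u)^{\frac1{n-1}}e^u .$$
With $a'=\inf_Bh$ we have $a'\le h\le\kappa a'$ in $B$, and so
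$$ne^{t_0}V(t_0)\ge\int_{\Omega_{t_0}}\big(n-M(u)^{\frac1{n-1}}\big)e^u\ge\frac1{a'}\int_{\Omega_{t_0}}\phi_\kappa(M(u))\,f .$$
For $0\le y\le M(t_0)$, the set $\Omega_{t_0}\cap\{M(u)\le y\}$ has measure at least $y$ with respect to $f\,dx/(n\omega_n)$, because $M$ is nonincreasing and right continuous. As $\phi_\kappa$ is decreasing, the last integral is at least $n\omega_n\Psi_\kappa(M(t_0))$. We conclude using $V(t_0)\le\omega_n\rho^n$ and $a'\le b$.
\end{proof}

\subsection{Decay of the mass deficit}
In the next statement $x$ need not be a local maximum point, and the total mass is arbitrary.

\begin{pro}\label{mass}
There are $C,\epsilon>0$ with the following property. If $\overline{B_R(x)}\subset\Omega$ and $\sup_{B_R(x)}h\le\kappa\inf_{B_R(x)}h$, with $1\le\kappa\le b/a$, then
$$\gamma(x,r)\ge\gamma_\kappa-C\Big(\frac{\mu(x)}r\Big)^\epsilon\qquad\hbox{for }0<r\le R .$$
\end{pro}
\begin{proof}
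Write $\mu=\mu(x)$, $F(r)=\gamma(x,r)^{n-1}$ and $\delta(r)=F_\kappa-F(r)$. We claim that
\begin{equation}\label{hole}
\delta(\rho)\le CA,\qquad\hbox{where }A:=F(2\rho)-F(\rho/2),\quad\mu\le\rho\le R/2 .
\end{equation}
Since $\delta\le F_\kappa$, we may assume that $A$ is below a small constant. Apply Lemma \ref{eps} in the balls $B_{\rho/2}(y)$ with $y\in\partial B_\rho(x)$. In the notation of Lemma \ref{iso}, this gives $\rho^ne^{t_0}\le CA$.

Lemma \ref{eps} also gives $F(\rho)\ge F(\mu)\ge c_0>0$. Therefore
$$F(\rho)\ge M(t_0)\ge F(\rho)-C\rho^ne^{t_0}\ge c_0/2 .$$
If $M(t_0)\ge F_\kappa$, then $\delta(\rho)\le0$. Otherwise Lemma \ref{iso} and \eqref{conc} yield
$$\min\{M(t_0),F_\kappa-M(t_0)\}\le CA .$$
For small $A$ the minimum cannot be $M(t_0)$. Hence $\delta(\rho)\le F_\kappa-M(t_0)\le CA$, which proves \eqref{hole}.

Now $A=\delta(\rho/2)-\delta(2\rho)$ and $\delta(2\rho)\le\delta(\rho)$. So \eqref{hole} gives $\delta(r)\le\frac C{C+1}\delta(r/4)$ for $2\mu\le r\le R$. Iterating until the radius drops below $2\mu$, we find $\delta(r)\le C(\mu/r)^\epsilon$ for all $r\le R$. The result follows, since $\gamma_\kappa-\gamma(x,r)\le\delta(r)$ whenever $\delta(r)\ge0$.
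\end{proof}

\begin{cor}\label{masscor}
If $h\in\Lambda_{a,b}^{\sigma,L}$, $\overline{B_R(x)}\subset\Omega$ and $\mu(x)\le R\le1$, then
$$\int_{\mu(x)}^R\min\{\gamma(x,r),\gamma_\sigma\}\,\frac{dr}r\ge\gamma_\sigma\log\frac R{\mu(x)}-C .$$
\end{cor}
\begin{proof}
We may assume $\mu=\mu(x)\le\frac1{16}$. Apply Proposition \ref{mass} in the ball of radius $\min\{R,\sqrt\mu\}$, with $\kappa=\min\{b/a,\ \sigma+4L/|\log\mu|\}$. For $r\le\min\{R,\sqrt\mu\}$ we obtain
$$\gamma(x,r)\ge\gamma_\sigma-\frac C{|\log\mu|}-C\Big(\frac\mu r\Big)^\epsilon .$$
This extends to $\sqrt\mu\le r\le R$, because $\gamma(x,\cdot)$ is nondecreasing and $\mu^{\epsilon/2}\le C/|\log\mu|$. Both error terms have bounded integral over $(\mu,1)$ with respect to $dr/r$.
\end{proof}

\section{Decay along a neck}\label{s5}

To compute the mass of a bubble we need the exact rate at which a solution becomes radial in a long annulus. We use the notation of Subsection \ref{cyl}, except that $t$ now \emph{increases} with the radius. The symbol $\|\cdot\|$ denotes the norm of $L^2(d\theta)$ at fixed $t$.

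\begin{pro}\label{neck}
Let $T\ge2$, and let $u$ solve $-{\rm div}\,\A(\nabla u)=g$ on $[0,T]\times S^{n-1}$. Assume that
$$\|\nabla u\|_{C^{0,\alpha}}\le A,\qquad|g|\le Ae^{-\beta t},\qquad\fint\langle\A(\nabla u),\ee\rangle\,d\theta=-\gamma(t)^{n-1}\ \hbox{ with }\gamma\ge\frac1A .$$
Then $X:=\nabla u+\gamma\,\ee$ satisfies, with $C=C(n,\alpha,A)$,
$$\int_t^{t+1}\|X\|^2\le C\big(e^{-2t}+e^{-2(T-t)}\big)\qquad\hbox{for }0\le t\le T-1 .$$
\end{pro}
\begin{proof}
The function $\gamma$ is bounded and Lipschitz, so $X$ is bounded in $C^{0,\alpha}$. Split $X=X_t\ee+X_\theta$ into its axial and spherical parts, and set
$$w=u-\bar u,\quad Z=\A(\nabla u)-\A(-\gamma\ee),\quad Y=\fint w\langle Z,\ee\rangle,\quad D=\fint\langle Z,X\rangle,\quad\delta=\max_\theta|X| .$$
Both $w$ and $\langle Z,\ee\rangle$ have zero average on each sphere. Testing the equation with $\eta(t)w$ therefore gives $Y'=D-\fint gw$. By \eqref{mon}, $D\ge c\|X\|^2$. Moreover
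$$Z=\gamma^{n-2}\big((n-1)X_t\ee+X_\theta\big)+O(|X|^2),$$
and $(n-1)\|w\|^2\le\|X_\theta\|^2$ by Poincar\'e's inequality on $S^{n-1}$. Consequently
$$2|Y|\le\gamma^{n-2}\big((n-1)\|X_t\|^2+\|X_\theta\|^2\big)+C\delta\|X\|^2\le(1+C\delta)D .$$
Let $\chi(t)=\frac12e^{-(\beta-1)t}$. Then $|\fint gw|\le Ce^{-\beta t}D^{1/2}\le\chi D+Ce^{-(\beta+1)t}$, and hence
\begin{equation}\label{Y}
Y'\ge(1-\chi)D-Ce^{-(\beta+1)t}\ge q|Y|-Ce^{-(\beta+1)t},\qquad q:=\frac{2(1-\chi)}{1+C\delta}\in[c,2].
\end{equation}
Set $K(t)=\int_0^tq$. We integrate the resulting inequalities for $(e^KY)'$ on $[0,t]$ and for $(e^{-K}Y)'$ on $[t,T]$. Since $Y$ is bounded and $q\le2<\beta+1$, this gives
$$|Y(t)|\le C\big(e^{-K(t)}+e^{K(t)-K(T)}\big).$$
The first inequality in \eqref{Y} then yields
\begin{equation}\label{XK}
\int_t^{t+1}\|X\|^2\le C\big(e^{-K(t)}+e^{K(t)-K(T)}\big).
\end{equation}
Using only $q\ge c$ in \eqref{XK}, and interpolating with the H\"older bound on $X$, we find $\delta(t)\le C(e^{-c't}+e^{-c'(T-t)})$ for some $c'>0$. It follows that $\int_0^T(2-q)\le C$. Thus $K(t)=2t+O(1)$, and \eqref{XK} is the desired estimate.
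\end{proof}

\section{Asymptotic profile of a cluster of bubbles}\label{s6}

This section proves Theorem \ref{thmP}. We omit the index $k$, which is always large, and constants do not depend on $k$. We extend $f=he^u$ by zero outside $\Omega$, so that $\gamma(x,r)\le C$ for all $x$ and $r$. Balls without a specified center are centered at $0$.

\subsection{Selection of the bubbles and pointwise bounds}
The selection is of the kind used in \cite{LS,EL1}.

\begin{lm}\label{select}
Along a subsequence there are points $x^1,\dots,x^N\to0$, with $x^1$ a maximum point of $u$ in $\overline{B_2}$, such that $\mu^i:=\mu(x^i)\to0$ and
$$\frac{|x^i-x^j|}{\mu^i+\mu^j}\to\infty\quad(i\ne j),\qquad e^u\le Cd^{-n}\ \hbox{ in }B_{7/4}.$$
Here $d^i(x):=\mu^i+|x-x^i|$ and $d:=\min_id^i$.
\end{lm}
\begin{proof}
Let $S=\{x\in\overline{B_{7/4}}:\mu(x)\le\frac14\}$, and let $x^1\in S$ be a maximum point of $u$ in $\overline{B_2}$. Inductively, let $x^j$ maximize $u$ over the compact set
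$$\{x\in S:\ |x-x^i|\ge2\mu(x)\hbox{ for all }i<j\},$$
as long as this set is nonempty. Then $\mu^1\le\mu^2\le\cdots$, and the balls $B_{\mu^j}(x^j)$ are disjoint. By Lemma \ref{eps} and \eqref{bd}, the process stops after a bounded number of steps.

For $x\in S$, the first index $i$ with $|x-x^i|<2\mu(x)$ satisfies $\mu^i\le\mu(x)$. Hence $d(x)\le3\mu(x)$. On $B_{7/4}\setminus S$ the bound $d\le C\mu$ is trivial.

Pass to a subsequence along which the number of points is constant and all the ratios $|x^i-x^j|/\mu^j$ have limits in $[0,\infty]$. If such a limit is finite for some $i<j$, then $d^i\le Cd^j$ and we discard $x^j$. After finitely many such steps the remaining points are separated as claimed. This forces $\mu^j\to0$, and hence $x^j\to0$.
\end{proof}

Set $W(x,r):=\int_r^1\gamma(x,s)\frac{ds}s$ for $0<r\le2$. Since $\gamma$ is bounded and $\gamma(x,s)\le\gamma(y,2s)$ for $s\ge|x-y|$, we have
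\begin{equation}\label{Wc}
W(x,r)=W(y,r')+O(1)\qquad\hbox{if }|x-y|\le Cr\hbox{ and }C^{-1}\le r/r'\le C .
\end{equation}
For $x\in B_{3/2}$ and $s\le d(x)/20$, Lemma \ref{select} gives $\gamma(x,s)\le C(s/d(x))^\beta$. Corollary \ref{rep} with $R=\frac1{10}$ therefore becomes
\begin{equation}\label{uW}
u(x)=\inf_\Omega u+W(x,d(x))+O(1)\qquad\hbox{in }B_{3/2}.
\end{equation}
By \eqref{Wc} and \eqref{uW}, for $x\in B_{5/4}$ the oscillation of $u$ on $B_{d(x)/20}(x)$ is bounded. After rescaling, (H3) gives
\begin{equation}\label{grad}
d(x)|\nabla u(x)|+d(x)^{1+\alpha}[\nabla u]_{C^{0,\alpha}(B_{d(x)/40}(x))}\le C\qquad\hbox{for }x\in B_{5/4}.
\end{equation}
Next we use \eqref{uW} at $x^i$, where $d(x^i)=\mu^i$, and then Corollary \ref{masscor}. For $\mu^i\le r\le2$ we obtain
\begin{equation}\label{height}
\inf_\Omega u+W(x^i,r)=-n\log\mu^i-\int_{\mu^i}^r\gamma(x^i,s)\frac{ds}s+O(1)\le\beta\log\mu^i-\gamma_1\log r+C .
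\end{equation}
Combining \eqref{Wc}, \eqref{uW} and \eqref{height} with $r=d^i(x)$, we get
\begin{equation}\label{decay}
e^{u(x)}\le\frac{C(\mu^i)^\beta}{d^i(x)^{n+\beta}}\qquad\hbox{if }x\in B_{3/2}\hbox{ and }d^i(x)\le4d(x).
\end{equation}
Finally, \eqref{height} with $r=1$ shows that each $|\log\mu^i|$ is comparable to $|\inf_\Omega u|$. Thus each $1/|\log\mu^i|$ is comparable to
$$\varepsilon:=\frac1{|\log\mu^1|}.$$

\subsection{The mass of each bubble}
As in \cite{EL2}, we evaluate a Pohozaev identity inside a neck. The weight, however, is never differentiated.

\begin{lm}\label{poh}
Fix $i$, and let $\mu^i\le r_1\le\sqrt{\mu^i}$, $r_2\le\frac14$ and $r_1/r_2\to0$. Assume that every index $j$ satisfies either $|x^j-x^i|\ge2r_2$, or both $|x^j-x^i|\le r_1/2$ and $\mu^j\ge c\mu^i$. Then
$$|\gamma(x^i,r_2)-\gamma_1|\le C\Big(\frac{r_1}{r_2}+\frac{\varepsilon r_1}{\mu^i}\Big).$$
\end{lm}
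\begin{proof}
Write $y=x-x^i$, $r=|y|=r_1e^t$, $T=\log(r_2/r_1)$ and $h_0=h(x^i)$. For $r_1\le r\le r_2$ we have $r/2\le d\le d^i\le2r$. By \eqref{decay},
\begin{equation}\label{src}
r^ne^u\le C(\mu^i/r)^\beta\le Ce^{-\beta t}\qquad\hbox{for }0\le t\le T .
\end{equation}
Moreover $\gamma=\gamma(x^i,r)\ge c$ by Lemma \ref{eps}. In view of \eqref{grad}, Proposition \ref{neck} applies with $g=r^nf$.

We first show that
\begin{equation}\label{R}
\mathcal R:=\int_{B_{r_2}(x^i)}|h-h_0|\,(1+|y||\nabla u|)\,e^u\le\frac{C\varepsilon r_1}{\mu^i}.
\end{equation}
For $r\le\sqrt{\mu^i}$ we have $|h-h_0|\le C\varepsilon$. By \eqref{src}, the region $r\ge\sqrt{\mu^i}$ carries mass $O((\mu^i)^{\beta/2})=O(\varepsilon)$. By \eqref{grad}, $|y||\nabla u|\le C$ for $r\ge r_1$. For $r\le r_1$ we have $d\ge c\mu^i$, so $|y||\nabla u|\le Cr_1/\mu^i$. Together with \eqref{bd}, these bounds give \eqref{R}.

The Pohozaev identity, which is valid for $C^1$ weak solutions \cite{DMS}, reads
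$$\int_{B_r(x^i)}f\,\langle y,\nabla u\rangle=-r\int_{\partial B_r(x^i)}\Big(|\nabla u|^{n-2}(\partial_\nu u)^2-\frac{|\nabla u|^n}n\Big).$$
On the left we replace $h$ by $h_0$ and integrate by parts. In cylindrical variables the result is
$$\fint\Pi(\nabla u)+h_0\fint r^ne^u-n\gamma^{n-1}=O(\mathcal R),\qquad\Pi(\xi):=|\xi|^{n-2}\langle\xi,\ee\rangle^2-\frac{|\xi|^n}n .$$
For $\xi=-\gamma\ee+X$ with $X$ bounded, Taylor's formula gives
$$\Pi(\xi)+\gamma\langle\A(\xi),\ee\rangle=\langle\A(\xi),\ee\rangle X_t-\frac{|\xi|^n}n=-\frac{\gamma^n}n+O(|X|^2).$$
Hence $\fint\Pi(\nabla u)=\frac{n-1}n\gamma^n+O(\|X\|^2)$, and therefore
$$Q(t):=h_0\fint r^ne^u-G(\gamma)=O(\mathcal R+\|X\|^2).$$
By Proposition \ref{neck}, there is $t_*\in[\frac T2,\frac T2+1]$ with $|Q(t_*)|\le C(\mathcal R+e^{-T})$.

Since $(\gamma^{n-1})'=\fint hr^ne^u$, we compute
$$Q'=h_0\fint X_t\,r^ne^u-(n-\gamma)\fint(h-h_0)r^ne^u .$$
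We apply Proposition \ref{neck} on unit intervals and use \eqref{src}. Because $\beta>1$,
$$|Q(T)-Q(t_*)|\le C\int_{T/2}^Te^{-\beta t}e^{t-T}dt+C\mathcal R\le C(e^{-T}+\mathcal R).$$
Using \eqref{src} at $t=T$, we arrive at $|G(\gamma(x^i,r_2))|\le C(e^{-T}+\mathcal R)$. The lemma follows from \eqref{R}, since $G(\gamma)=\frac{n-1}n\gamma^{n-1}(\gamma_1-\gamma)$ and $\gamma\ge c$.
\end{proof}

Let $\ell^i$ be the smallest of $\frac12$ and the distances $|x^j-x^i|$ with $j\ne i$. Then $\tau^i:=\mu^i/\ell^i\to0$, and the balls $B^i:=B_{\ell^i/2}(x^i)$ are pairwise disjoint.

\begin{pro}\label{each}
For every $i$ we have $\tau^i\le C\varepsilon$ and $\int_{B^i}f=c_n\omega_n+O(\varepsilon)$.
\end{pro}
\begin{proof}
Lemma \ref{poh} with $r_1=\mu^i$ and $r_2=\ell^i/2$ gives
\begin{equation}\label{one}
|\gamma(x^i,\ell^i/2)-\gamma_1|\le C(\tau^i+\varepsilon).
\end{equation}
It therefore suffices to prove the first assertion. Suppose that $\tau^i/\varepsilon\to\infty$ along a subsequence. Then $\ell^i\le C\mu^i|\log\mu^i|\to0$. We may assume that all the ratios $|x^j-x^i|/\ell^i$ have limits in $[0,\infty]$. Let $I$ be the set of indices $j$ for which the limit is finite. It contains $i$ and at least one other index.

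We claim that $\mu^j\ge c\mu^i$ for $j\in I$. We have $\mu^j\le\ell^i$ by Lemma \ref{select}, and $W(x^j,\ell^i)=W(x^i,\ell^i)+O(1)$ by \eqref{Wc}. The inequality in \eqref{height} gives
$$\inf_\Omega u+W(x^j,\ell^i)\le\beta\log\mu^j-\gamma_1\log\ell^i+C .$$
On the other hand $(\tau^i+\varepsilon)\log(1/\tau^i)\le C$. So \eqref{one}, the monotonicity of $\gamma(x^i,\cdot)$ and the equality in \eqref{height} give
$$\inf_\Omega u+W(x^i,\ell^i)\ge\beta\log\mu^i-\gamma_1\log\ell^i-C .$$
The claim follows.

Now take $r_1=A\ell^i$ with $A$ a large constant. Let $2r_2$ be the smallest of $\frac12$ and the distances $|x^j-x^i|$ with $j\notin I$. Lemma \ref{poh} applies, and $\varepsilon r_1/\mu^i=A\varepsilon/\tau^i\to0$. Hence $\int_{B_{r_2}(x^i)}f\to c_n\omega_n$. But $B_{r_2}(x^i)$ contains the disjoint balls $B^j$, $j\in I$, and by \eqref{one} the mass of each of them tends to $c_n\omega_n$. This is a contradiction.
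\end{proof}

\subsection{Proof of Theorem \ref{thmP}}
At each point of $B_{5/4}$ we use \eqref{decay} with an index that realizes $d$. This gives
$$\int_{B_{5/4}\setminus\bigcup_iB^i}f\le C\sum_i(\tau^i)^\beta\le C\varepsilon .$$
Together with Proposition \ref{each}, this proves \eqref{prof2}.

Fix $x\in B_1$ and $d(x)\le s\le\frac14$, and let $\mathcal N(s)$ be the number of indices $i$ with $d^i(x)\le s$. On $B^i$ we have $d^i\le2d$, so \eqref{decay} holds there. Two cases arise.
\begin{itemize}
\item If $s\ge2d^i(x)$, then $B_s(x)\supset B_{s/2}(x^i)$, and $\int_{B^i\setminus B_s(x)}f\le C(\mu^i/s)^\beta$.
\item If $s\le d^i(x)/2$, then $d^i\ge d^i(x)/2$ on $B_s(x)$, and $\int_{B^i\cap B_s(x)}f\le C(s/d^i(x))^n$.
\end{itemize}
For intermediate $s$ we only use that the mass is bounded. Altogether,
$$\Big|\int_{B_s(x)}f-c_n\omega_n\,\mathcal N(s)\Big|\le C\varepsilon+C\sum_i\min\Big\{\frac s{d^i(x)},\frac{d^i(x)}s\Big\}.$$
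Since $\mathcal N(s)\ge1$, a bound of the same form holds for $|\gamma(x,s)-\gamma_1\mathcal N(s)^{\frac1{n-1}}|$. Its integral over $(d(x),1)$ with respect to $ds/s$ is bounded, because $d(x)\ge\mu^1$. Thus \eqref{uW} becomes
$$u(x)=\inf_\Omega u+\gamma_1\int_0^1\mathcal N(s)^{\frac1{n-1}}\frac{ds}s+O(1).$$
The function $\mathcal N^{\frac1{n-1}}$ jumps by $j^{\frac1{n-1}}-(j-1)^{\frac1{n-1}}$ at $s=d^{(j)}(x)$, and $d^{(j)}(x)\le2$. This gives \eqref{prof}.\qed

\section{The sharp $\sup+\inf$ inequality}\label{s7}

\subsection{Proof of Theorem \ref{thmS}}
Let $\mu=\mu(x)$. If $\mu>R$, then $\inf_{B_{3R}(x)}u\le u(x)<-n\log R$, and \eqref{siloc} holds with $C=0$. Assume $\mu\le R$. As in \cite{CL}, we cut the mass at the critical level. Let $\rho$ be the largest radius in $(0,R]$ with $\gamma(x,\rho)\le\gamma_\sigma$, and let $w$ solve
$$-\Delta_nw=f\,\mathbf 1_{B_\rho(x)}\ \hbox{ in }B_{3R}(x),\qquad w=0\ \hbox{ on }\partial B_{3R}(x).$$
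By comparison, $0\le w\le u-\inf_{B_{3R}(x)}u$. The source of $w$ has mass at most $n\omega_n\gamma_\sigma^{n-1}$, and its function $\gamma$ equals $\min\{\gamma(x,r),\gamma_\sigma\}$ for $r\le R$. Corollary \ref{rep}, applied to $w$ in $B_{3R}(x)$, and Corollary \ref{masscor} give
$$u(x)-\inf_{B_{3R}(x)}u\ge w(x)\ge\int_0^R\min\{\gamma(x,r),\gamma_\sigma\}\frac{dr}r-C\ge\gamma_\sigma\Big(\log R+\frac{u(x)}n\Big)-C .$$
That is,
$$\frac{\gamma_\sigma-n}n\,u(x)+\inf_{B_{3R}(x)}u+\gamma_\sigma\log R\le C .$$
Multiplying by $\Gamma_\sigma=n/(\gamma_\sigma-n)$ gives \eqref{siloc}. For the last assertion take $R=\min\{1,\frac14{\rm dist}(K,\partial\Omega)\}$.\qed

\subsection{Proof of Theorem \ref{thmO}}
The examples are continuous versions of the two-valued radial weights that are extremal in the plane \cite{CL}. Fix $1\le\kappa\le b/a$ and $0<\delta\le1$. Let $\varphi$ equal $\kappa$ on $[0,n]$, equal $1$ on $[n+\delta,\infty)$, and be affine in between. Consider the system
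$$-rU'=\gamma,\qquad(\gamma^{n-1})'=\varphi(\gamma)r^{n-1}e^U,\qquad U(0)=\gamma(0)=0 .$$
Up to the radius $r_0\ge c>0$ at which $\gamma=n$, it is solved by the bubble
$$U=-n\log\big(1+(\kappa/c_n)^{\frac1{n-1}}r^\beta\big).$$
The solution continues to all $r>0$, since $U\le0$ and $\gamma^{n-1}\le\kappa r^n/n$. It satisfies $-\Delta_nU=He^U$ in $\mathbb R^n$ with $H=\varphi(\gamma)$.

From $(r^ne^U)'=(n-\gamma)r^{n-1}e^U$ we get
$$r^ne^U=\int_0^{\gamma(r)}\frac{G'(s)}{\varphi(s)}\,ds .$$
In particular $r^ne^U\le n^{n-1}$. Hence $\gamma'\le C$ for $r\ge r_0$, and $|H'|\le C(\kappa-1)/\delta$. Moreover $G'/\varphi\le G'/\kappa$ on $[0,n+\delta]$. So whenever $\gamma\ge n+\delta$,
$$0<r^ne^U\le G(\gamma)-\Big(1-\frac1\kappa\Big)G(n+\delta).$$
It follows that $\gamma\le\gamma_{\kappa,\delta}$ everywhere, where $\gamma_{\kappa,\delta}\in(n+\delta,\gamma_1]$ is the root of $G(s)=(1-\frac1\kappa)G(n+\delta)$. Consequently $U(r)\ge-\gamma_{\kappa,\delta}\log r-C$ for $r\ge1$.

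For small $\mu>0$ set
$$u(x)=U(|x|/\mu)-n\log\mu-\log a,\qquad h(x)=aH(|x|/\mu).$$
Then $u$ solves \eqref{eq} with $a\le h\le\kappa a$. It satisfies \eqref{bd} with $M$ independent of $\mu,\kappa,\delta$, and for $C_1\ge0$
\begin{equation}\label{ex}
u(0)+C_1\inf_{B_3}u\ge\big(n-C_1(\gamma_{\kappa,\delta}-n)\big)|\log\mu|-C .
\end{equation}

\medskip
{\bf Proof of (a).} Take $\kappa=\sigma$. As $\delta\to0$ we have $\gamma_{\sigma,\delta}\to\gamma_\sigma$, and $C_1(\gamma_\sigma-n)<n$. So for a fixed small $\delta$ the right-hand side of \eqref{ex} tends to $+\infty$ as $\mu\to0$.

\medskip
{\bf Proof of (b).} Choose $\mu_k\to0$ with $\vartheta(\mu_k)|\log\mu_k|\to\infty$. Take $\delta=1$ and $\kappa_k=1+c_0\vartheta(\mu_k)$. If $c_0>0$ is small, the concavity of $\vartheta$ gives
$$|h_k(x)-h_k(y)|\le Cc_0\vartheta(\mu_k)\min\Big\{1,\frac{|x-y|}{\mu_k}\Big\}\le\vartheta(|x-y|).$$
Since $G(n+1)>0$, we have $\gamma_1-\gamma_{\kappa,1}\ge c(\kappa-1)$. For $C_1=n-1$ the right-hand side of \eqref{ex} is therefore
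$$(n-1)(\gamma_1-\gamma_{\kappa_k,1})|\log\mu_k|-C\ge c\,\vartheta(\mu_k)|\log\mu_k|-C\to+\infty .$$

These solutions satisfy $|x|^ne^{u_k}\le C$, and so meet every hypothesis of Theorem \ref{thmP} except the one on the modulus of $h_k$. Evaluating \eqref{prof} at the maximum point $x_k^1=0$ would give $u_k(0)+(n-1)\inf_\Omega u_k\le C$. Hence \eqref{prof} fails.\qed

\end{document}
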